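\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tB}{\widetilde B}
\newcommand{\tG}{\widetilde G}
\newcommand{\td}{\tilde d}
\newcommand{\tm}{\tilde\mu}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{Gaussian profiles and travelling waves\\ for the Heat Equation on manifolds\\ with unbounded negative curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
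\maketitle

\begin{abstract}
V\'azquez proved that radial integrable solutions of the heat equation in hyperbolic space approach a multiple of the fundamental solution, which resembles a drifting 1D Gaussian. We find the $L^1$ asymptotics of all integrable solutions on every Cartan--Hadamard manifold with curvature comparable to $-\kappa(r)^2$, where $\kappa$ is regular and nondecreasing, in the whole range where mass is conserved. No symmetry of the data or of the metric is assumed. If $\int^\infty\kappa^{-3}dr$ diverges, the profile is a Gaussian with a mass that depends on the direction. If it converges, the profile is a travelling wave whose shape depends on the datum. We give sharp rates in both regimes. In the second one, when the curvature is asymptotic to $-\kappa^2$, distinct compactly supported data never have the same asymptotic behaviour.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: 35K05, 35K08, 35B40, 58J35.

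\noindent{\it Keywords and phrases}: Heat equation, Cartan--Hadamard manifolds, asymptotic behaviour, travelling waves.

\section{Introduction}

This paper deals with the large-time behaviour of integrable solutions of $\partial_tu=\Delta u$ on negatively curved manifolds. We write $P_t(x)$ for the fundamental solution with pole $o$, $(r,\theta)$ for geodesic polar coordinates about $o$, and $M$ for the mass of the datum $u_0$. The starting point is the following result of V\'azquez \cite{Va}.

\begin{theorem}\label{T0}
If $u_0\in L^1(\Hn)$ is radial, then $\|u(t)-MP_t\|_1\to0$ as $t\to\infty$. The radial mass density of $P_t$ approaches $(4\pi t)^{-1/2}e^{-(r-(n-1)t)^2/4t}$ in $L^1(dr)$.
\end{theorem}

He also showed that symmetry is needed when $n=3$. Anker, Papageorgiou and Zhang \cite{APZ} extended the convergence and the counterexample to symmetric spaces of noncompact type. Papageorgiou \cite{Pa} treated nonsymmetric data on those spaces by replacing $M$ with a mass function. Ca\~nizo, G\'arriz and Mar\'{\i}n \cite{CGM} obtained the rate $t^{-1/2}$ in $\Hn$, also for nonradial data. Nonnegative Ricci curvature is covered in \cite{GPZ}. In bounded geometry, qualitative results can be drawn from the zero-two law \cite{De,Ka}, which gives neither a profile nor a rate.

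The last section of \cite{Va} asks what happens for variable negative curvature, as studied for the porous medium equation in \cite{GMV}. We answer this in the following setting, which is assumed throughout. Let $X$ be a Cartan--Hadamard manifold of dimension $n\ge2$ whose sectional curvatures satisfy
\begin{equation}\label{K}
-C_0\,\kappa(r)^2\le \Sec\le -C_0^{-1}\kappa(r)^2,\qquad \int_0^\infty\frac{dr}{\kappa(r)}=\infty .
\end{equation}
Here $\kappa$ is smooth, positive and nondecreasing, and $(\log\kappa)'$, $(\log\kappa)''$ are bounded. Every positive nondecreasing function with $\kappa(r+1)\le C\kappa(r)$ is comparable to one of these. The integral condition is the one for conservation of mass. Data are finite signed measures.

The profiles are built from the Green function $G$. Fix a smooth positive superharmonic function $g$ equal to $G(\cdot,o)$ for $r\ge1$, for instance a concave truncation of it. Let $q(x,t)$ be the solution with datum $f=-\Delta g$. For each $x$, the function $t\mapsto q(x,t)/g(x)$ is a probability density. We call its mean $\tau(x)$ the \emph{arrival time}, denote its variance by $\sigma(x)^2$, and put
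$$
\gamma(x,t)=\frac1{\sqrt{2\pi}\,\sigma(x)}\exp\Big(-\frac{(t-\tau(x))^2}{2\sigma(x)^2}\Big).
$$
Let $\nu$ be the harmonic measure of $o$ on the sphere at infinity $\Sn$, and $h_\varphi$ the harmonic extension of $\varphi\in L^1(\nu)$. Finally, define $R(t)$, $\Sigma(t)$ and $\cE(t)$ by
$$
\int_0^{R(t)}\frac{dr}{\kappa}=t,\qquad \Sigma(t)^2=1+\int_0^{R(t)}\frac{dr}{\kappa^3},\qquad \cE(t)=\int_{R(t)}^\infty\frac{dr}{\kappa^3}.
$$

\begin{theorem}\label{T1}
Assume that $\int^\infty\kappa^{-3}dr=\infty$.

{\rm(i)} For every datum there is $\Phi\in L^1(\nu)$ with $\int\Phi\,d\nu=M$ such that $\|u(t)-h_\Phi P_t\|_1\to0$.

{\rm(ii)} If $u_0$ has compact support, then $\Phi$ is continuous and for $t\ge1$
\begin{equation}\label{rate1}
\|u(t)-\Phi(\theta)P_t\|_1+\|u(t)-\Phi(\theta)\,g\,\gamma(\cdot,t)\|_1\le \frac{C}{\Sigma(t)} .
\end{equation}
There are continuous functions $\Phi_0=\Phi,\Phi_1,\dots$ such that, for every $J\ge1$,
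\begin{equation}\label{expan}
\Big\|u(t)-\sum_{j<J}\Phi_j(\theta)\,\partial_t^jP_t\Big\|_1\le C_J\,\Sigma(t)^{-J}.
\end{equation}
Outside the proper subspace of data with $\Phi_1\equiv0$, we have $\|u(t)-\Phi(\theta)P_t\|_1\ge c/\Sigma(t)$ for large $t$.
\end{theorem}

If the metric and the datum are radial, then $\Phi=M$, and we recover the convergence in Theorem \ref{T0}. In $\mathbb H^3$ one has $\tau=r/2+O(1)$ and $\sigma^2=r/4+O(1)$, and $g\gamma$ reproduces its drifting Gaussian. When the curvature grows faster the behaviour is of a different kind.

\begin{theorem}\label{T2}
Assume that $\int^\infty\kappa^{-3}dr<\infty$.

{\rm(i)} For every datum there is a unique $W\in L^1(\Sn\times\re,d\nu\,ds)$ such that
\begin{equation}\label{wave}
\lim_{t\to\infty}\|u(t)-g\,Z(\theta,t-\tau)\|_1=\iint|W-Z|\,d\nu\,ds
\end{equation}
for all $Z\in C_c(\Sn\times\re)$. It depends linearly on $u_0$ and has integral $M$.

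{\rm(ii)} If $u_0$ has compact support, then $W$ is continuous, smooth in $s$, and $O(e^{-c|s|})$. For large $t$,
\begin{equation}\label{rate2}
\|u(t)-g\,W(\theta,t-\tau)\|_1\le C\,\cE(ct)+Ce^{-ct}.
\end{equation}
If $W\not\equiv0$, in particular if $M\ne0$, the left-hand side is at least $c\,\cE(Ct)$.
\end{theorem}

Thus two solutions are asymptotic in $L^1$ if and only if they have the same wave $W$. For $\Sec\asymp-(1+r)^{2\alpha}$ the two theorems give the following picture.
$$
\begin{array}{c|c|c}
\text{range}&\text{profile}&\text{order of the error}\\ \hline
0\le\alpha<1/3&\text{Gaussian}&t^{-(1-3\alpha)/(2-2\alpha)}\\
\alpha=1/3&\text{Gaussian}&(\log t)^{-1/2}\\
1/3<\alpha<1&\text{travelling wave}&t^{-(3\alpha-1)/(1-\alpha)}\\
\alpha=1&\text{travelling wave}&\text{exponentially small}
\end{array}
$$

Section \ref{S2} rescales the metric to pinched curvature, where Ancona's inequality \cite{An} is available. Section \ref{S3} proves the main tool, a gradient bound for quotients of Green potentials that loses nothing in the weight. In Section \ref{S4} we use it to describe the Laplace transform of a solution and to locate the mass. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}, as consequences of pointwise estimates.

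Section \ref{S7} contains the negative results. The conclusion of Theorem \ref{T1}(i) fails on \emph{every} manifold of the second regime, and it can fail in a very strong way.

\begin{theorem}\label{T3}
Assume that $\int^\infty\kappa^{-3}dr<\infty$.

{\rm(i)} There is a nonnegative $u_0\in C_c^\infty(X)$ such that no measurable function $m(x)$ satisfies $\|u(t)-mP_t\|_1\to0$.

{\rm(ii)} Suppose also that $\Sec/\kappa(r)^2\to-1$ uniformly as $r\to\infty$. If two solutions with compactly supported data satisfy $\|u_1(t)-u_2(t)\|_1\to0$, then $u_1\equiv u_2$. In particular, the only such datum with $\|u(t)-MP_t\|_1\to0$ is $M\delta_o$.
\end{theorem}

\noindent{\sc Comments.} For radial solutions on a rotationally symmetric manifold, the threshold corresponds to the criterion of Fristedt--Orey \cite{FO} and R\"osler \cite{Ro} for triviality of the tail $\sigma$-field of a 1D diffusion. Central limit theorems on covers of compact negatively curved manifolds are due to Ledrappier \cite{Le}. Proving limit theorems by perturbation in the Fourier variable goes back to Nagaev \cite{Na}.

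We write $\mu$ for the volume and $\|\cdot\|_1$ for the norm of $L^1(\mu)$. Positive constants $c,C$ may depend on $X$, $g$ and the datum, but not on points, times or the variable $\lambda$. The notation $a\asymp b$ means $cb\le a\le Cb$.

\section{Preliminaries}\label{S2}

\noindent{\bf The rescaled metric.} Hessian comparison, used on $[r-1,r]$ for the lower bound when $r\ge1$, gives
\begin{equation}\label{hess}
c\,\kappa(r)\le\Hess r\le C(\kappa(r)+1/r)\quad\text{on }(\nabla r)^\perp .
\end{equation}
So $\int_0^rds/\kappa$ is proper and has Laplacian bounded above for $r\ge1$. Hence mass is conserved \cite{Gr}.

If $\kappa$ is bounded, put $k=1$. Otherwise fix a smooth $\chi$ increasing from $0$ to $1$ on $[0,1]$ and constant on either side. Take $r_0$ large and define $k(r)$ by $(\log k)'=\chi(r-r_0)(\log\kappa)'$, with $k=\kappa$ for $r\ge r_0+1$. Then $k\ge1$ is nondecreasing and $k\asymp\kappa$.

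Tildes will refer to the complete metric $k^2ds^2$. With $\phi=\log k$, its curvature on the plane of an orthonormal pair $e_1,e_2$ is given by
$$
k^2\,\widetilde{\Sec}=\Sec-\sum_{i=1,2}\big(\Hess\phi(e_i,e_i)-(e_i\phi)^2\big)-|\nabla\phi|^2 .
$$
We have $\Hess\phi=\phi''dr^2+\phi'\Hess r$. The correction to $\Sec$ therefore vanishes for $r\le r_0$, and lies between $-C\kappa$ and $C$ elsewhere, with $C$ independent of $r_0$. For large $r_0$, the new curvature lies between two negative constants.

The rays from $o$ are the same in both metrics, and $\rho=\td(o,\cdot)=\int_0^rk$. Note that
\begin{equation}\label{slow}
d\log k/d\rho\to0\quad\text{as }\rho\to\infty,
\end{equation}
and that $L=k^{-2}\Delta=\tD-(n-2)\tn\phi\cdot\tn$ has bounded drift. The dot is the rescaled scalar product, extended bilinearly to complex vectors. We write $\tB(x)$ for the rescaled unit ball.

The rescaled geometry is bounded. So, for operators $\tD+b\cdot\tn$ with $b$ bounded, the local elliptic estimates hold uniformly on $X$. These are the Harnack and weak Harnack inequalities, the bounds for the Green function of a ball, and
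\begin{equation}\label{grad}
|\tn v(x)|\le C\osc_{\tB(x)}v+C\sup_{\tB(x)}|\tD v+b\cdot\tn v| .
\end{equation}

\medskip\noindent{\bf Barriers and the resolvent.} By \eqref{hess}, $\Delta\rho\ge2\beta k^2$ for some $\beta>0$. Hence, in the sense of distributions,
\begin{equation}\label{bar}
Le^{-\delta\rho}\le-\beta\delta\, e^{-\delta\rho},\qquad0<\delta\le\beta .
\end{equation}
The case $\delta=\beta$ gives the Hardy inequality
\begin{equation}\label{hardy}
\int|\nabla v|^2d\mu\ge\beta^2\int k^2v^2d\mu,\qquad v\in C_c^\infty(X).
\end{equation}
Comparison with $e^{-\beta\rho/2}$ gives the following \emph{maximum principle}. If $\Delta z\ge az$ in an open set, $a\ge-\beta^2/4$, $z\le0$ on the boundary, and $z_+=o(e^{-\beta\rho/2})$, then $z\le0$. By Kato's inequality, a solution of $\Delta z=\lambda z$ in $X$ with $\operatorname{Re}\lambda\ge-\beta^2/4$ and $z=o(e^{-\beta\rho/2})$ vanishes.

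For $u_0$ with compact support and $\operatorname{Re}\lambda\ge-\beta^2/4$, put
$$
G_\lambda u_0=\int_0^\infty e^{-\lambda t}u(t)\,dt,\qquad G=G_0 .
$$
By \eqref{bar} and the minimality of the resolvent, $G_\lambda u_0=O(e^{-\beta\rho})$ at infinity. In particular $g=Gf=O(e^{-\beta\rho})$. On compact sets, $u$ and its derivatives are $O(e^{-\beta^2t})$ for $t\ge1$, by \eqref{hardy}. Off the support of $u_0$ they vanish to infinite order at $t=0$. So on compact sets disjoint from that support
\begin{equation}\label{loc}
|G_\lambda u_0|+|\nabla G_\lambda u_0|\le C_p(1+|\lambda|)^{-p}\quad\text{for every }p.
\end{equation}

\medskip\noindent{\bf Harmonic measure.} The Dirichlet problem at infinity is solved as in \cite{AS}. For Lipschitz $\varphi$, a smooth average $\bar\varphi$ of $\varphi(\theta)$ over rescaled unit balls satisfies $L\bar\varphi=O(e^{-c\rho})$. Then $\bar\varphi\pm Ce^{-\delta\rho}$ are barriers for small $\delta$.

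Thus each $\varphi\in C(\Sn)$ has a harmonic extension with $h_\varphi-\varphi(\theta)\to0$ at infinity, and $\nu$ is defined by $h_\varphi(o)=\int\varphi\,d\nu$. It has full support by the strong maximum principle. Since $\int h_\varphi P_t\,d\mu=h_\varphi(o)$,
\begin{equation}\label{nu}
\int\varphi(\theta)P_t\,d\mu\to\int\varphi\,d\nu,\qquad\|h_\varphi P_t\|_1\le\|\varphi\|_{L^1(\nu)} .
\end{equation}
By Harnack's inequality, $h_\varphi$ and the second formula extend to $\varphi\in L^1(\nu)$.

\medskip\noindent{\bf The Green function.} The Green function of $L$ with respect to $d\tm=k^nd\mu$ is $\tG(x,z)=G(x,z)k(z)^{2-n}$. We use the following result of Ancona \cite{An}.

\begin{proposition}
On a Cartan--Hadamard manifold with curvature between two negative constants, let $L$ be the Laplacian plus a bounded drift. Suppose that $L+\delta$ has a positive supersolution for some $\delta>0$. Then the Green function $\tG$ of $L$ is comparable to $1$ at distance $1$ from the diagonal. Moreover, $\tG(x,z)\asymp\tG(x,y)\tG(y,z)$ whenever $y$ lies on the segment $[x,z]$ at distance at least $1$ from its ends.
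\end{proposition}

It applies by \eqref{bar}. Put $H=\min(1,\tG)$. By the local estimates, $\tG\asymp H$ for $\td\ge1$, $\int_{\tB(x)}\tG(x,z)\,d\tm(z)\le C$, and $g\asymp H(\cdot,o)$. Also, $H$ changes by a bounded factor when its arguments move a bounded distance. Hence
\begin{equation}\label{anc}
H(x,z)\asymp H(x,y)H(y,z)\quad\text{if $y$ is at bounded distance from }[x,z].
\end{equation}

\begin{lemma}\label{agmon}
For all $y$, $\int H(y,z)H(z,y)\,e^{\beta\td(y,z)}\,d\tm(z)\le C$. In particular $H(y,z)H(z,y)\le Ce^{-\beta\td(y,z)}$.
\end{lemma}

\begin{proof}
This is Agmon's argument. Let $v=G(k^21_{\tB(y)})\asymp H(\cdot,y)$ and $\eta=e^{\beta\td(y,\cdot)/2}$, so that $|\nabla\eta|\le\beta k\eta/2$. Test the Dirichlet approximations of $v$ against $\eta^2$ times themselves, use \eqref{hardy}, and pass to the limit. We get
$$
\tfrac34\beta^2\int k^2\eta^2v^2d\mu\le\int_{\tB(y)}k^2\eta^2v\,d\mu\le Ck(y)^{2-n}.
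$$
Now $k^2d\mu=k^{2-n}d\tm$, and $H(y,z)\asymp H(z,y)(k(z)/k(y))^{2-n}$ by the symmetry of $G$. This proves the integral bound. Harnack's inequality gives the pointwise one.
\end{proof}

\section{Harnack inequalities at infinity and a gradient bound}\label{S3}

Put $V=f/(k^2g)$, which is nonnegative with compact support, and
$$
\cL_0=L+2\tn\log g\cdot\tn,\qquad \cL v=g^{-1}L(gv)=\cL_0v-Vv,\qquad U\psi=\frac{G(k^2g\psi)}{g}.
$$
The drift of $\cL_0$ is bounded, $\cL U\psi=-\psi$, and $UV=1$. The kernel of $U$ with respect to $\tm$ is $\Gamma(x,z)=\tG(x,z)g(z)/g(x)$. For a positive weight $\omega(\rho)$ we use the Banach space of $C^1$ functions with norm
$$
\|v\|_\omega=|v(o)|+\sup|\tn v|/\omega .
$$

\begin{theorem}\label{key}
There is $\ve>0$ with the following property. Let $\omega(s)\le C_\omega e^{\ve|s-s'|}\omega(s')$ for all $s,s'\ge0$, and let $|\psi|\le\omega(\rho)$. Then $\|U\psi\|_\omega\le C$, with $C$ independent of $\psi$.

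Suppose also that $\psi\ge0$, and let $y_s$ be the point with $\rho=s$ on a ray from $o$. Put $I_j=\int_{\tB(y_j)}\psi\,d\tm$. Then, for $m'\ge m\ge0$ and with sums over integers,
\begin{equation}\label{low}
U\psi(y_m)\ge c\sum_{0\le j\le m}I_j,\qquad U\psi(y_{m'})-U\psi(y_m)\ge c\sum_{m\le j\le m'}I_j-C\omega(m).
\end{equation}
\end{theorem}

\begin{proof}
(i) \emph{Kernel estimates.} Fix the ray. Let $y_{\pi(z)}$ be its closest point to $z$ in the rescaled metric. The function $\pi$ is $1$-Lipschitz and $\pi\le\rho$. Triangles are thin. So $[x,z]$ passes at bounded distance from every $y_s$ with $s$ between $\pi(x)$ and $\pi(z)$, provided that $x$ or $z$ lies on the ray, or that $|\pi(x)-\pi(z)|\ge N_0$ for a fixed $N_0\ge1$.

Put $\Gamma'(x,z)=H(x,z)g(z)/g(x)$ and $y=y_{\pi(z)}$. We use \eqref{anc} to split the factors of $\Gamma'$, at $y_s$ in the first line below and at $y$ in the others:
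\begin{align}
\Gamma'(x,y_s)&\asymp1&&\text{if }\pi(x)\ge s,\label{G1}\\
\Gamma'(z,y_s)&\asymp H(y,y_s)H(y_s,y)\le Ce^{-\beta(s-\pi(z))}&&\text{if }\pi(z)\le s,\label{G2}\\
\Gamma'(x,z)&\asymp H(y,z)H(z,y)&&\text{if }\pi(x)\ge\pi(z)+N_0.\label{G3}
\end{align}

(ii) \emph{Decay of oscillations.} This step follows the usual proof of H\"older continuity of Martin kernels \cite{AS,An}. Let $D_s=\{\pi>s\}$. Take $N\ge N_0+2$ so large that $V=0$ for $\rho\ge N$. Let $s\ge N$, and let $v\ge0$ be a bounded solution of $\cL v=0$ in $D_s$, continuous up to the boundary. With $y'=y_{s+N}$ we claim that
$$
v\ge c\,v(y')\big(\Gamma(\cdot,y')-Ce^{-\beta N}\big)\quad\text{in }D_s\setminus\tB(y'),
$$
where $c,C$ do not depend on $N$. This holds on $\partial\tB(y')$ by Harnack's inequality, and on $\partial D_s$ by \eqref{G2}. After multiplication by $g$ both sides are harmonic and $O(e^{-\beta\rho})$, so the maximum principle proves the claim.

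Fix $N$ large. Then \eqref{G1} and Harnack's inequality give $v\ge c_1v(y')$ in $D_{s+N}$. For a bounded real solution, apply this to $v-\inf v$ and $\sup v-v$. We get $\osc_{D_{s+N}}v\le(1-c_1)\osc_{D_s}v$. By iteration there is $\ve\in(0,\beta)$ such that
\begin{equation}\label{osc}
\osc_{D_{s'}}v\le Ce^{-2\ve(s'-s)}\sup_{D_s}|v|,\qquad s'\ge s\ge N .
\end{equation}

(iii) \emph{Decomposition of the source.} Given $m$, let $J=\max(0,\lfloor m-N-1\rfloor)$. Write $\psi=\sum_{0\le j<J}\psi_j+\psi_*$, where $\psi_j=\psi1_{\{j\le\pi<j+1\}}$. The function $U\psi_j$ solves $\cL v=0$ in $D_{j+1+N}$. By \eqref{G3} and Lemma \ref{agmon}, it is bounded there by
$$
C\int H(y_j,z)H(z,y_j)\,\omega(\rho(z))\,d\tm(z)\le C\omega(j).
$$
Hence \eqref{osc} gives
\begin{equation}\label{far}
\sum_{j<J}\osc_{D_{m-1}}U\psi_j\le C\sum_{j<J}e^{-2\ve(m-j)}\omega(j)\le C\omega(m).
\end{equation}
If $x\in\tB(y_m)$ and $\pi(z)\ge J$, then $x$ is at bounded distance from $[z,o]$. So $\Gamma'(x,z)\asymp H(x,z)H(z,x)$. Lemma \ref{agmon} and the local integrability of $\tG$ give $|U\psi_*|\le C\omega(m)$ on $\tB(y_m)$.

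Thus $\osc_{\tB(y_m)}U\psi\le C\omega(m)$. The case $J=0$ shows that $|U\psi|\le C$ for $\rho\le N$, so $|\cL_0U\psi|\le C\omega$ everywhere. Now \eqref{grad} gives $\|U\psi\|_\omega\le C$.

(iv) By \eqref{G1}, $\Gamma(y_{m'},\cdot)\ge c$ on $\tB(y_j)$ for $j\le m'$. This gives the first bound in \eqref{low}, and also $U\psi_*(y_{m'})\ge c\sum_{m\le j\le m'}I_j$. The second bound follows from this, \eqref{far} and $U\psi_*(y_m)\le C\omega(m)$.
\end{proof}

\noindent{\bf Remark.} By \eqref{slow}, all powers of $k$ are admissible weights, and so is $e^{-\ve\rho}$. If $v$ is smooth and $v$, $\cL v$ are bounded, then
\begin{equation}\label{rep}
v=-U\cL v .
\end{equation}
Indeed, $g(v+U\cL v)$ is harmonic and $O(\rho e^{-\beta\rho})$.

\section{Arrival times and mass analysis}\label{S4}

\subsection{The Laplace transform near the origin}

Put $g_\lambda=G_\lambda f$.

\begin{proposition}\label{phase}
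There is $\lambda_0\in(0,\beta^2/4)$ such that for complex $|\lambda|\le\lambda_0$
\begin{equation}\label{glam}
g_\lambda=g\exp\big(-\lambda\tau+\tfrac12\lambda^2\sigma^2+\Theta_\lambda\big),
\end{equation}
where $\|\tau\|_{k^{-2}}+\|\sigma^2\|_{k^{-4}}\le C$ and $\|\Theta_\lambda\|_{k^{-6}}\le C|\lambda|^3$. Moreover,
\begin{equation}\label{ts}
\tau\asymp1+\int_0^r\kappa^{-1},\qquad\sigma^2\asymp1+\int_0^r\kappa^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
(i) The function $ge^{-F}$ solves $(\lambda-\Delta)v=f$ if
\begin{equation}\label{fix}
F=U\big[\lambda k^{-2}-\tn F\cdot\tn F-V(e^F-1-F)\big].
\end{equation}
By Theorem \ref{key}, the right-hand side is a holomorphic map of $(\lambda,F)$ in the norm $\|\cdot\|_{k^{-2}}$. Its derivative in $F$ vanishes at $F=0$. The implicit function theorem gives a holomorphic family of solutions with $\|F_\lambda\|_{k^{-2}}\le C|\lambda|$.

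For small $\lambda$ we have $ge^{-F_\lambda}=o(e^{-\beta\rho/2})$, so $ge^{-F_\lambda}=g_\lambda$ by uniqueness. Since $g_\lambda/g$ is the Laplace transform of $q/g$, the Taylor series of $F_\lambda$ starts with $\lambda\tau-\lambda^2\sigma^2/2$. Comparing coefficients in \eqref{fix},
\begin{equation}\label{tsU}
\tau=U(k^{-2}),\qquad\sigma^2=U\big(2|\tn\tau|^2+V\tau^2\big).
\end{equation}
Theorem \ref{key} gives the stated norms of $\tau$ and $\sigma^2$. By \eqref{fix} it also gives $\|F_\lambda-\lambda\tau\|_{k^{-4}}\le C|\lambda|^2$. Inserting this in \eqref{fix} again, we find $\Theta_\lambda=U[O(|\lambda|^3k^{-6})]$, which gives the norm of $\Theta_\lambda$.

(ii) The upper bounds in \eqref{ts} follow by integration along rays, since $d\rho=k\,dr$. The lower bound for $\tau$ follows from \eqref{low}. If $V=0$ on $\tB(y)$, we test $\cL_0\tau=-k^{-2}$ against a cutoff function and obtain
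\begin{equation}\label{nondeg}
\int_{\tB(y)}|\tn\tau|^2d\tm\ge c\,k(y)^{-4}.
\end{equation}
Together with \eqref{low} and $\sigma^2\ge U(V\tau^2)\ge c$, this gives the lower bound for $\sigma^2$.
\end{proof}

It follows that $|\Theta_\lambda|\le C|\lambda|^3\sigma^2$. We decrease $\lambda_0$ so that $|\Theta_\lambda|\le|\lambda|^2\sigma^2/4$.

For a datum with compact support, fix $\rho_0$ such that the supports of $u_0$ and $f$, and the set $\{r\le1\}$, lie in $\{\rho<\rho_0-1\}$. Fix also a smooth cutoff $\chi_0$ equal to $0$ for $\rho\le\rho_0-1$ and to $1$ for $\rho\ge\rho_0$.

\begin{proposition}\label{ratio}
If $\lambda_0$ is small enough, then for every compactly supported datum
\begin{equation}\label{A}
G_\lambda u_0=g_\lambda\big(A_\lambda(\theta)+O(e^{-\ve\rho})\big),\qquad|\lambda|\le\lambda_0,\quad\rho\ge\rho_0 .
\end{equation}
The function $A_\lambda(\theta)$ is jointly continuous and holomorphic in $\lambda$.
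\end{proposition}

\begin{proof}
The function $f_\lambda=(\lambda-\Delta)(\chi_0G_\lambda u_0)$ is smooth, holomorphic in $\lambda$, and supported in a fixed compact set. The product $g_\lambda z$ solves $(\lambda-\Delta)v=f_\lambda$ if
$$
z=U\Big[\frac{f_\lambda}{k^2g_\lambda}-2\tn F_\lambda\cdot\tn z-V(e^{F_\lambda}-1)z\Big].
$$
In the norm $\|\cdot\|_{e^{-\ve\rho}}$, the part that is linear in $z$ has operator norm $O(|\lambda|)$, independently of the datum. A Neumann series gives a solution, holomorphic in $\lambda$, with $|\tn z|\le Ce^{-\ve\rho}$. By uniqueness $g_\lambda z=\chi_0G_\lambda u_0$. We take for $A_\lambda$ the limit of $z$ along rays.
\end{proof}

Write $A^o_\lambda$ for the function that belongs to $\delta_o$. Since $A^o_0=1$, we may assume that $|A^o_\lambda|\ge1/2$. We define the functions in Theorem \ref{T1} by
\begin{equation}\label{Phi}
\frac{A_\lambda(\theta)}{A^o_\lambda(\theta)}=\sum_{j\ge0}\Phi_j(\theta)\lambda^j,\qquad\Phi=\Phi_0=A_0 .
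\end{equation}

\subsection{High frequencies}

\begin{lemma}\label{high}
Let $u_0$ have compact support, and let $\lambda=a+i\xi$ with $|a|\le\lambda_0$. For $\rho\ge\rho_0$ and every $p$,
$$
|G_\lambda u_0|\le C_p(1+|\xi|)^{-p}\,g_a\exp\big(-c\min(\xi^2,1)\,\sigma^2\big).
$$
\end{lemma}

\begin{proof}
For $\rho\ge\rho_0$, the quotient $v=G_\lambda u_0/g_a$ solves $\cL_av=i\xi k^{-2}v$. Here $\cL_a=L+2\tn\log g_a\cdot\tn$ has a real, uniformly bounded drift. Let $S(s)$ be the maximum of $|v|$ on $\{\rho=s\}$. The maximum principle, applied to $|G_\lambda u_0|-S(s)g_a$, shows that $|v|\le S(s)$ for $\rho\ge s$.

If $S(s)>0$, normalize it to be $1$. Take $x$ with $\rho(x)=s+1$, and let $B'$ be the rescaled ball of radius $1/2$ about $x$. In $\tB(x)$ the function $z=1-|v|^2$ is nonnegative and $-\cL_az=2|\tn v|^2$. The weak Harnack inequality and the lower bound for the Green function of the ball give
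$$
\int_{B'}\big(z+|\tn v|^2\big)d\tm\le Cz(x).
$$
Multiply the equation by $\zeta\bar v$, where $\zeta$ is a cutoff function for $B'$, integrate, and take imaginary parts. With $\eta=|\xi|k(x)^{-2}$ we get $\eta\int\zeta|v|^2d\tm\le C\int_{B'}|\tn v|\,d\tm$. Since $z+|v|^2=1$, the two estimates give $\min(\eta,1)\le Cz(x)^{1/2}$. Therefore
$$
S(s+1)\le\big(1-c\min(\xi^2,1)\,k(x)^{-4}\big)S(s).
$$
Iterate from $s=\rho_0$, and use \eqref{loc} and \eqref{ts}.
\end{proof}

\subsection{Location of the mass}

\begin{lemma}\label{mass}
{\rm(i)} For all $t$ we have $\int_{\{|\tau-t|\le1\}}g\,d\mu\le C$.

{\rm(ii)} If $\kappa$ is unbounded, $Z$ is continuous and $|Z(\theta,s)|\le Ce^{-c|s|}$, then
$$
\lim_{t\to\infty}\int g\,Z(\theta,t-\tau)\,d\mu=\iint Z\,d\nu\,ds .
$$
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{ts}, $\tau$ is proper. Let $\zeta$ be smooth and vanish near $-\infty$. Then $g\,\zeta(t-\tau)$ has compact support, so its Laplacian is orthogonal to every harmonic function $h$. Since $\cL\tau=-k^{-2}$, this reads
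\begin{equation}\label{id}
\int hg\,\big(\zeta'+|\nabla\tau|^2\zeta''\big)\,d\mu=\int hf\,(\zeta+\tau\zeta')\,d\mu,
\end{equation}
where $\zeta,\zeta',\zeta''$ are evaluated at $t-\tau$. Recall that $|\nabla\tau|=k|\tn\tau|\le C/k$.

(i) Markov's inequality gives $\int_0^{2s}q\,dt\ge g/2$ on $\{\tau\le s\}$. Hence $\int_{\{\tau\le s\}}g\,d\mu\le4s$. By truncation we may therefore use \eqref{id} with $h=1$, $\zeta'(s)=1/\cosh(s/\ell)$ and $\zeta(-\infty)=0$. Take $\ell=2\sup|\nabla\tau|^2$. Since $|\zeta''|\le\zeta'/\ell$, we obtain $\int g\,\zeta'(t-\tau)\,d\mu\le C$.

(ii) By (i) and approximation, it is enough to treat $Z=\varphi(\theta)\zeta'(s)$ with $\zeta'\in C_c^\infty$. Take $h=h_\varphi$ in \eqref{id}. The term with $\zeta''$ tends to zero by (i), since $k\to\infty$. The right-hand side tends to $\zeta(+\infty)\int hf\,d\mu$. Finally, $\int hf\,d\mu=h(o)$ because $g-G(\cdot,o)$ has compact support.
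\end{proof}

\subsection{Explanation of the exponent}

The following heuristic is not used in the proofs. A particle with drift $\kappa$ crosses a layer of width $dr$ in mean time $dr/\kappa$, with variance $2\,dr/\kappa^3$. If the total variance diverges, it erases any bounded delay due to the datum. If it converges, the delays remain visible for all time.

\section{The Gaussian limit. Convergence with rate}\label{S5}

\begin{theorem}\label{point}
Let $u_0$ have compact support. For $\rho\ge\rho_0$, $t>0$, $l\ge0$ and $J\ge1$,
\begin{align}
\big|\partial_t^l\big(u-\Phi(\theta)g\gamma\big)\big|&\le C_l\,g\,\sigma^{-2-l}e^{-c|t-\tau|/\sigma},\label{p1}\\
\Big|u-\sum_{j<J}\Phi_j(\theta)\partial_t^jP_t\Big|&\le C_J\,g\,\sigma^{-1-J}e^{-c|t-\tau|/\sigma}.\label{p2}
\end{align}
\end{theorem}

\begin{proof}
Fix $x$, and extend $u$ and $P_t$ by zero for $t<0$. The two-sided Laplace transforms of the functions to be estimated are
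$$
\lambda^l\big(G_\lambda u_0-\Phi ge^{-\lambda\tau+\lambda^2\sigma^2/2}\big),\qquad G_\lambda u_0-\sum_{j<J}\Phi_j\lambda^jG_\lambda\delta_o .
$$
We invert them on the line $\lambda=a+i\xi$ with $|a|=c/\sigma\le\lambda_0/2$, choosing the sign so that $a(t-\tau)\le0$.

For $|\xi|\le\lambda_0/2$ we use \eqref{glam}, \eqref{A}, \eqref{Phi} and $|e^{\Theta}-1|\le|\Theta|e^{|\Theta|}$. The transforms are bounded by $Cge^{-a\tau-\xi^2\sigma^2/4}$ times, respectively,
$$
|\lambda|^l\big(|\lambda|+|\lambda|^3\sigma^2+e^{-\ve\rho}\big),\qquad|\lambda|^J+e^{-\ve\rho}.
$$
Since $\sigma^2\le C(1+\rho)$, the term $e^{-\ve\rho}$ is $O(\sigma^{-p})$ for every $p$.

For $|\xi|\ge\lambda_0/2$ we use Lemma \ref{high} and $g_a\le Cge^{-a\tau}$. Both transforms are then bounded by $Cge^{-a\tau-c\sigma^2}(1+|\xi|)^{-2}$. It remains to multiply by $e^{at}$ and integrate in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
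(i) \emph{Upper bounds.} The derivative of $\Sigma^2$ is $\kappa(R(t))^{-2}$, so $\Sigma^2$ is concave. Hence $\Sigma(2t)\le\sqrt2\,\Sigma(t)$ and $\Sigma(t)\le C(1+t)^{1/2}$. By \eqref{ts}, $\sigma\asymp\Sigma(\tau)$. Lemma \ref{mass}(i) then gives, for $j\ge0$ and $t\ge1$,
\begin{equation}\label{int}
\int g\,\sigma^{-1-j}e^{-c|t-\tau|/\sigma}d\mu\le C\int_0^\infty\Sigma(s)^{-1-j}e^{-c'|t-s|/\Sigma(s)}ds\le C\,\Sigma(t)^{-j}.
\end{equation}
Indeed, $\Sigma(s)\asymp\Sigma(t)$ on $[t/2,2t]$, and elsewhere $|t-s|/\Sigma(s)\ge c\max(s,t)^{1/2}$. On $\{\rho\le\rho_0\}$ all the functions involved are $O(e^{-ct})$. So Theorem \ref{point} implies \eqref{rate1} and \eqref{expan}.

(ii) \emph{Lower bound.} By \eqref{expan} with $J=2$, and \eqref{p1} for $P_t$ with $l=1$,
$$
\|u(t)-\Phi(\theta)P_t\|_1=\int|\Phi_1(\theta)|\,\frac{|t-\tau|}{\sigma^2}\,g\gamma\,d\mu+O(\Sigma(t)^{-2}).
$$
By \eqref{rate1} for $P_t$ and \eqref{nu}, $\int|\Phi_1|g\gamma\,d\mu$ tends to $\int|\Phi_1|\,d\nu$. This is positive if $\Phi_1\not\equiv0$. The set $\{\tau>2t\}$ contributes $o(1)$ to $\int|\Phi_1|g\gamma\,d\mu$, as in \eqref{int}. The set $\{|t-\tau|\le\delta\Sigma(t)\}$ contributes at most $C\delta+o(1)$, by Lemma \ref{mass}(i). On the remaining set, $|t-\tau|/\sigma^2\ge c\delta/\Sigma(t)$. A small $\delta$ gives the lower bound.

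The datum $\Delta f$ has $A_\lambda=\lambda$, so $\Phi_1=1$. The exceptional subspace is therefore proper.

(iii) \emph{General data.} For compactly supported data, \eqref{rate1} and \eqref{nu} give
$$
\int\Phi\,d\nu=M,\qquad\|\Phi\|_{L^1(\nu)}=\lim_{t\to\infty}\|u(t)\|_1\le|u_0|(X).
$$
Also $\|(h_\Phi-\Phi(\theta))P_t\|_1\to0$. Such data are dense in total variation. The general case follows from the $L^1$ contraction and the inequality in \eqref{nu}.
\end{proof}

\section{Convergence to travelling waves}\label{S6}

From now on $E(r)=\int_r^\infty\kappa^{-3}$ is finite. Then $\kappa$ is unbounded and $\sigma$ is bounded. By Proposition \ref{phase}, $\sigma^2$ has a limit $\sigma^2_\infty(\theta)$ along rays. By \eqref{slow}, $k^{-4}+e^{-\ve\rho}=o(E(r))$. The gradient bound for $\sigma^2$, together with \eqref{low}, \eqref{tsU} and \eqref{nondeg}, therefore gives
\begin{equation}\label{def}
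\Lambda(x):=\sigma_\infty^2(\theta)-\sigma^2(x)\asymp E(r)\quad\text{for large }r.
\end{equation}

\begin{theorem}\label{pw}
Let $u_0$ have compact support, and put $w(x,s)=u(x,\tau(x)+s)/g(x)$, with $u=0$ at negative times. There is a continuous function $W(\theta,s)=O(e^{-\lambda_0|s|})$, with continuous derivatives of all orders in $s$, such that
\begin{equation}\label{w1}
|w(x,s)-W(\theta,s)|\le CE(r)e^{-\lambda_0|s|},\qquad\rho\ge\rho_0,\quad s\in\re .
\end{equation}
Moreover, uniformly in $(\theta,s)$ as $r\to\infty$,
\begin{equation}\label{w2}
w(x,s)-W(\theta,s)=-\tfrac12\Lambda(x)\,\partial_s^2W(\theta,s)+o(E(r)).
\end{equation}
\end{theorem}

\begin{proof}
(i) For $\lambda=a+i\xi$ with $|a|\le\lambda_0$, put $z=\chi_0e^{\lambda\tau}G_\lambda u_0/g$. For $\rho\ge\rho_0$ this is the Laplace transform of $w(x,\cdot)$. We write $O_*(\omega)$ for a quantity bounded by $C_p(1+|\xi|)^{-p}\omega$ for every $p$.

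Since $\sigma$ is bounded, $g_a\le Cge^{-a\tau}$. So $z=O_*(1)$ by Lemma \ref{high} and \eqref{loc}. Applying \eqref{grad} to $G_\lambda u_0/g$ gives $\tn z=O_*(1)$. For $\rho\le\rho_0$ we have $\cL z=O_*(1)$ by \eqref{loc}. For $\rho>\rho_0$, the equation $\cL\tau=-k^{-2}$ cancels the term $\lambda k^{-2}z$, and we are left with
$$
\cL z=2\lambda\,\tn\tau\cdot\tn z-\lambda^2|\tn\tau|^2z .
$$
Thus $\cL z=O_*(k^{-2})$. By \eqref{rep} and Theorem \ref{key}, $\tn z=O_*(k^{-2})$. The equation now shows that $\cL z=O_*(k^{-4})$, and a second application gives $\tn z=O_*(k^{-4})$.

This is integrable along rays, so
$$
z(x)=\widehat W(\theta,\lambda)+O_*(E(r)).
$$
Here $\widehat W=O_*(1)$ is continuous, and holomorphic inside the strip. Put $W(\theta,s)=(2\pi)^{-1}\int e^{\lambda s}\widehat W\,d\xi$, which does not depend on $a$. The choices $a=\pm\lambda_0$ give the decay of $W$ and \eqref{w1}.

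(ii) For $|\lambda|\le\lambda_0$, \eqref{glam} and \eqref{A} give
\begin{equation}\label{zsmall}
z=\big(A_\lambda(\theta)+O(e^{-\ve\rho})\big)\exp\big(\tfrac12\lambda^2\sigma^2+\Theta_\lambda\big).
\end{equation}
The function $\Theta_\lambda$ differs from its limit along the ray by $O(\int_r^\infty\kappa^{-5})=o(E(r))$. Hence
$$
\frac{z-\widehat W+\frac12\lambda^2\Lambda\widehat W}{E(r)}\to0\quad\text{as }r\to\infty,
$$
uniformly in $\theta$ and $|\lambda|\le\lambda_0$. These quotients are holomorphic in the strip and are $O_*(1)$ there. By Vitali's theorem and dominated convergence, they tend to zero in $L^1$ of the imaginary axis, along every sequence $x\to\infty$. Fourier inversion gives \eqref{w2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_0$ have compact support and let $t$ be large. On $\{\tau\ge t/2\}$ we have $r\ge R(ct)$ by \eqref{ts}. By \eqref{w1} and Lemma \ref{mass}(i), this set contributes at most $C\cE(ct)$ to the error. The set $\{\tau<t/2\}$ contributes at most $Ce^{-ct}$. This proves \eqref{rate2}.

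If $W\not\equiv0$, then $\partial_s^2W\not\equiv0$, because $W$ decays. So $|\partial_s^2W|\ge c$ on a nonempty bounded open set $\Omega\subset\Sn\times\re$. Where $(\theta,t-\tau)\in\Omega$ we have $r\le R(Ct)$. There \eqref{def} and \eqref{w2} give
$$
|u-gW(\theta,t-\tau)|\ge c\,g\,\cE(Ct).
$$
By Lemma \ref{mass}(ii) and the full support of $\nu$, the integral of $g$ over this set is bounded below. This proves the lower bound.

Formula \eqref{wave} follows from \eqref{rate2} and Lemma \ref{mass}(ii) applied to $|W-Z|$. In the same way $W$ has integral $M$. Taking $Z=0$ shows that $u_0\mapsto W$ is a linear contraction. It therefore extends to all data, and so does \eqref{wave}. Uniqueness follows from the density of $C_c$.
\end{proof}

\section{Negative results. Memory of the initial datum}\label{S7}

\subsection{Nonexistence of mass functions}

We prove Theorem \ref{T3}(i). Suppose it fails. By linearity, the solution $\partial_tq$ with datum $\Delta f$ then satisfies $\|\partial_tq-mP_t\|_1\to0$ for some $m$. Its wave is $\partial_sW_f$, where $W_f$ is the wave of $q$. This is not zero, since $W_f$ has integral $1$. By \eqref{wave},
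$$
\frac d{dt}\int q\,\operatorname{sign}m\,d\mu=\|\partial_tq\|_1+o(1)\to\iint|\partial_sW_f|\,d\nu\,ds>0 .
$$
This contradicts $\|q(t)\|_1=1$.\qed

\subsection{The wave determines the datum}

We prove Theorem \ref{T3}(ii) by unique continuation at infinity, in the spirit of Mazzeo \cite{Ma}. The gradual improvement of exponential decay is an idea of Froese and Herbst \cite{FH}. In this subsection norms and scalar products are those of $L^2(\tm)$, and $b=(n-1)/2$.

\medskip\noindent(i) {\bf Geometry.} Use \eqref{hess} and Riccati comparison on intervals of length $\ell/\kappa(r)$, with $\ell$ large. On them $\kappa$ is almost constant. We obtain $\Hess r=(1+o(1))\kappa$ on $(\nabla r)^\perp$. Hence the rescaled Hessian of $\rho$ tends to the identity on that subspace, and both $\tD\rho$ and $L\rho$ tend to $2b$.

For each $\delta>0$, the rescaled spheres thus have area $O(e^{(2b+\delta)\rho})$. Also $g=O(e^{-(2b-\delta)\rho})$, by the maximum principle.

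\medskip\noindent(ii) {\bf Extra decay.} Let $u=u_1-u_2$. Its wave is continuous and vanishes almost everywhere, by \eqref{wave}. Since $\nu$ has full support, $W\equiv0$. Then \eqref{zsmall} gives $A_\lambda\equiv0$.

For real $0<\lambda<\lambda_0$ put $v=G_\lambda u_0$. By \eqref{A} and \eqref{grad}, $|v|+|\tn v|\le Cge^{-\ve\rho}$ near infinity. By (i), $e^{m_0\rho}v$ belongs to $H^1(\tm)$ near infinity, where $m_0=b+\ve/2$.

\medskip\noindent(iii) {\bf A Carleman inequality.} For $m\ge m_0$ and real $z\in C_c^\infty(\{\rho>\rho_1\})$ put
$$
\mathcal N^2=\|\tn z\|^2+m^2\|z\|^2,\qquad Dz=2\partial_\rho z+2bz,\qquad Tz=\tD z+m^2z-mDz .
$$
Let $\delta$ bound the errors in (i) for $\rho>\rho_1$, and let $\tn_{\!\theta}$ be the tangential gradient. Integration by parts gives
$$
-\langle\tD z,2\partial_\rho z\rangle=\int\big(2\,\widetilde{\Hess}\,\rho(\tn z,\tn z)-|\tn z|^2\tD\rho\big)d\tm
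$$
and $2\langle z,\partial_\rho z\rangle=-\int z^2\tD\rho\,d\tm$. Put $Q=\|\tn z\|^2-b^2\|z\|^2$. Up to errors $O(\delta\mathcal N^2)$, uniform in $m$, we obtain
\begin{align*}
-\langle Tz,Dz\rangle&=m\|Dz\|^2+2\|\tn_{\!\theta}z\|^2,\\
Q&=\tfrac14\|Dz\|^2+\|\tn_{\!\theta}z\|^2,\\
(m^2-b^2)\|z\|^2&=Q+\langle Tz,z\rangle .
\end{align*}
Since $m\ge1/2$, both $Q$ and $(m^2-b^2)\|z\|^2$ are at most $C\|Tz\|\mathcal N+C\delta\mathcal N^2$. Now $\mathcal N^2=Q+(m^2+b^2)\|z\|^2$ and $m\ge m_0>b$. So for large $\rho_1$ we get $\mathcal N\le C\|Tz\|$, with $C$ independent of $m$.

Let $\eta(\rho)$ satisfy $|\eta'|,|\eta''|\le\eta_0$. The operator $e^{m\rho+\eta}(L-\lambda k^{-2})e^{-m\rho-\eta}$ differs from $T$ by terms of norm at most $C(\eta_0+o(1))\mathcal N$ as $\rho_1\to\infty$. Fix $\eta_0$ small and $\rho_1\ge\rho_0$ large, independently of $m$ and $\lambda$. Then
\begin{equation}\label{carl}
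\mathcal N\le C\big\|e^{m\rho+\eta}(L-\lambda k^{-2})(e^{-m\rho-\eta}z)\big\| .
\end{equation}
By truncation this holds for smooth $z\in H^1(\tm)$ supported in $\{\rho>\rho_1\}$.

\medskip\noindent(iv) {\bf Conclusion.} Let $\chi_1$ be a cutoff that vanishes for $\rho\le\rho_1+1$ and equals $1$ for $\rho\ge\rho_1+2$. Then $(L-\lambda k^{-2})(\chi_1v)$ is supported in $\{\rho\le\rho_1+2\}$.

If $e^{m\rho}\chi_1v\in H^1$, apply \eqref{carl} to $z=e^{m\rho+\eta}\chi_1v$ with $\eta=\eta_0j\tanh(\rho/j)$. Letting $j\to\infty$ gives $e^{(m+\eta_0)\rho}\chi_1v\in H^1$. Starting from $m_0$, we reach every $m$. Then \eqref{carl} with $\eta=0$ gives
$$
m\|e^{m\rho}\chi_1v\|\le C_ve^{m(\rho_1+2)}\quad\text{for all }m\ge m_0 .
$$
Hence $v=0$ for $\rho>\rho_1+2$. This holds for all $0<\lambda<\lambda_0$, so $u(x,t)=0$ there for all $t>0$.

In a larger ball, $u$ solves the Dirichlet problem. Its projection on each eigenspace therefore vanishes on an open set, and is zero by Aronszajn's unique continuation theorem. Thus $u\equiv0$.\qed

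\section{Comments and open problems}

\noindent$\bullet$ By Theorems \ref{T1}(i) and \ref{T3}(i), on each manifold satisfying \eqref{K} all integrable solutions have a mass function if and only if $\int^\infty\kappa^{-3}dr=\infty$.

\medskip\noindent$\bullet$ Theorem \ref{point} also gives convergence of quotients. In the Gaussian regime and for compactly supported data, $u/P_t=\Phi(\theta)+O(1/\Sigma(t))$ uniformly on each region $|t-\tau|\le\ell\,\Sigma(t)$.

\medskip\noindent$\bullet$ Theorem \ref{T3}(ii) uses compact support and the assumption $\Sec/\kappa^2\to-1$. We have not been able to decide whether $u_0\mapsto W$ is injective on all of $L^1$ under \eqref{K} and $\int^\infty\kappa^{-3}dr<\infty$ alone.

\medskip\noindent$\bullet$ Curvature that tends to zero at infinity is not covered. In that case the source $\lambda k^{-2}$ in \eqref{fix} is unbounded, and the perturbation argument would have to be localized.

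\end{document}
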